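# Higher relations in the canonical ring of a stacky curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimal free resolutions over the canonical ring of a log stacky curve in characteristic zero. For every hyperbolic signature, the graded Betti numbers of all finitely generated graded modules have rational generating functions with a common denominator. This applies to the modular forms of even weight on any cofinite Fuchsian group. It fails once odd weights are admitted: we construct a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$ whose ring of modular forms has transcendental Poincaré series.

## 1. Introduction

### 1.1. Motivation: beyond Petri's theorem

Petri's theorem describes the generators and relations of the canonical ring $R$ of a curve. These data form the first two steps of the minimal free resolution of the ground field $k$ as an $R$-module. This resolution is almost always infinite, as are those of most other graded modules $M$. To record all of the higher relations at once, one forms the *Poincaré series*
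$$P^R_M(t,z)=\sum_{i,j}\dim_k\operatorname{Tor}^R_i(M,k)_j\,t^iz^j .$$
We write $P_R=P^R_k$, and $P_R(t)=P_R(t,1)$.

Serre and Kaplansky asked whether $P_R(t)$ is rational for every local ring. Anick [An] showed that it need not be. Roos [Ro] showed that even over a Koszul algebra the series $P^R_M$ need not have a common denominator. So knowing that the generators and relations have small degree does not settle the behavior of the higher relations.

### 1.2. Rings of modular forms

Let $(\mathscr X,\Delta)$ be a log stacky curve of signature $(g;e_1,\dots,e_r;\delta)$, with coarse space $X$ and stacky points $P_1,\dots,P_r$. Its canonical ring is
$$R=\bigoplus_{d\ge0}H^0(X,\lfloor dD\rfloor),\qquad D=K_X+\Delta+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)P_i ,$$
and the curve is *hyperbolic* if $\deg D>0$. For a cofinite Fuchsian group $\Gamma$, the ring $\bigoplus_d M_{2d}(\Gamma)$ has this form [VZB, Chapters 5–6].

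Put $e=\max(1,e_1,\dots,e_r)$. Voight and Zureick-Brown [VZB] bounded the degrees of the generators of $R$ by $3e$ and those of its relations by $6e$. They also treated forms of odd weight, and Landesman–Ruhm–Zhang [LRZ] obtained sharp bounds in that setting. We ask what happens in the rest of the resolution.

### 1.3. Main result

Throughout, $k$ is algebraically closed of characteristic zero. Golod homomorphisms are recalled in section 2.1.

**Main Theorem 1.3.1.** *Let $R$ be the canonical ring of a hyperbolic log stacky curve, with minimal generators of degrees $d_1,\dots,d_n$. Then there is a Golod homomorphism onto $R$ from a graded complete intersection of codimension at most $2$. The series*
$$\Phi_R(t,z)=\frac{\prod_{j=1}^n(1+tz^{d_j})}{P_R(t,z)}$$
*is a polynomial, and $\Phi_R\cdot P^R_M\in\mathbb Z[t,z^{\pm1}]$ for every finitely generated graded $R$-module $M$.*

The theorem applies, for example, to the modules $\bigoplus_d H^0(\mathscr X,\mathscr V\otimes\Omega(\Delta)^{\otimes d})$ of vector-valued modular forms attached to vector bundles $\mathscr V$. Their Betti numbers eventually satisfy a linear recurrence that does not depend on $\mathscr V$.

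The stacky points contribute to the denominator in a simple way. Let $R_X$ denote the canonical ring of the log curve $(X,\Delta)$.

**Theorem 1.3.2.** *Suppose that $g\ge1$ and $\delta\ge1$, or that $g\ge4$. Then*
$$\frac1{P_R(t,z)}=\frac1{P_{R_X}(t,z)}-\sum_{i=1}^r\frac{t\,(z^2+z^3+\dots+z^{e_i})}{(1+tz)(1+tz^{e_i})}.$$
*Moreover, $(1+tz)^2/P_{R_X}$ equals*

- *$1-(g+\delta-3)tz+g(tz)^2$, if $\delta\ge4$;*
- *$1-(g-2)tz+(g-2)(tz)^2-(tz)^3$, if $\delta=0$ and $X$ is not hyperelliptic, trigonal, or a plane quintic.*

In these last two cases, expanding the formula shows that $\operatorname{Tor}_i^R(k,k)$ lies in degrees at most $ie$ for every $i$. For $i=1,2$, these are the bounds $e$ and $2e$ of [VZB, §1.4].

### 1.4. Odd weight

Bounds on generators and relations look much the same in even weight and in arbitrary weight. The higher relations do not.

**Theorem 1.4.1.** *There is a subgroup $\Gamma\le\mathrm{SL}_2(\mathbb Z)$ of finite index such that the Poincaré series $P_{M(\Gamma)}(t)$ of the ring $M(\Gamma)=\bigoplus_{d\ge0}M_d(\Gamma)$ is transcendental over $\mathbb C(t)$.*

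The cause is weight one. We show in Theorem 5.1.1 that the coordinate ring of any smooth projectively normal curve over $\overline{\mathbb Q}$ occurs as the subring generated by $M_1(\Gamma)$ for some such $\Gamma$.

### 1.5. Previous work on Poincaré series

The closest result is due to Conca–Iyengar–Nguyen–Römer [CINR]. Building on Conca–Rossi–Valla [CRV] and Henriques–Şega [HŞ], they construct Golod homomorphisms from complete intersections onto certain standard graded Koszul domains. Their results cover the two classical rings $R_X$ displayed in Theorem 1.3.2. The use of a linear form of square zero comes from these papers and from Avramov–Iyengar–Şega [AIS]; we rework it in section 3 so as to reach all values of $\delta$.

That such a homomorphism gives a common denominator is a theorem of Levin [AKM, Proposition 5.18]. Our treatment of stacky points is guided by work on fiber products and connected sums by Ananthnarayan–Avramov–Moore [AAM] and Gupta–Shekhar [GS]. The idea of obtaining an irrational series from a slowly growing Lie superalgebra goes back to Löfwall–Roos [LR].

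### 1.6. Generalizations

Several questions are left open. We use general position arguments and prove nothing in positive characteristic. The group in Theorem 1.4.1 comes from Belyi's theorem, and we do not know whether a congruence subgroup can have the same property. We also prove nothing new about the finite resolution of $R$ over a polynomial ring, which is the subject of Green's conjecture.

### 1.7. Organization and description of proof

Section 2 collects the homological algebra. In section 3, we treat classical log curves: either the curve lies on a variety of minimal degree, or $K_X+\Delta$ is a sum of two basepoint-free series. In section 4, we add the stacky points. Modulo a form of degree one, they split off as factors of a fiber product when $\delta\ge1$. When $\delta=0$, a single linear condition in degree $2$ couples the factors, and we remove it by a deformation. Section 5 concerns odd weight. The Appendix tabulates some of the series.

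## 2. Golod homomorphisms

In this section, we set up the operations by which our rings will be assembled from simpler ones.

### 2.1. Setup

A *graded ring* is a finitely generated, positively graded commutative $k$-algebra with degree zero part $k$. We write $\mathfrak m$ for its irrelevant ideal. When dividing by inhomogeneous elements, we first complete at $\mathfrak m$ and set $z=1$. We write $k\ltimes k^s$ for the local algebra of length $s+1$ with $\mathfrak m^2=0$; its Poincaré series is $1/(1-st)$.

Let $Q\to R$ be a surjection with kernel in $\mathfrak m_Q^2$. There is a coefficientwise inequality [Av, Proposition 3.3.2]
$$P_R\preccurlyeq\frac{P_Q}{1-t(P^Q_R-1)},$$
and the map is *Golod* if equality holds. Equality may be tested at $z=1$. The right side increases with $P^Q_R$, which gives the following test:
$$\text{if } P^Q_R\preccurlyeq F\ \text{ and }\ \frac{P_Q}{P_R}=1-t(F-1),\ \text{ then } Q\to R \text{ is Golod.}\tag{2.1.1}$$
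A ring is *Golod* if its minimal presentation by a regular ring is a Golod map. Hypersurface rings and the rings $k\ltimes k^s$ are Golod.

We use the following known results.

- **(H1)** [Av, Proposition 3.3.5] If $x\in\mathfrak m\smallsetminus\mathfrak m^2$ is regular, then $P_R=(1+tz^{\deg x})P_{R/x}$. Hence, if $x$ is regular on both $Q$ and $R$, then $Q\to R$ is Golod if and only if $Q/x\to R/x$ is Golod.
- **(H2)** [DK] For a fiber product, $1/P_{A\times_kB}=1/P_A+1/P_B-1$.
- **(H3)** [LA] If $A$ is Artinian Gorenstein of embedding dimension at least $2$, then $1/P_{A/\operatorname{soc}A}(t)=1/P_A(t)-t^2$.
- **(H4)** [Gup] Let $A=S/I$ be a minimal presentation of a ring as in (H3). If $A/\operatorname{soc}A$ is Golod, then $S/(f)\to A$ is Golod for every minimal generator $f$ of $I$.
- **(H5)** [HI, Proposition 5.8], [CINR, §3] Suppose that $Q$ and $R$ are generated in degree $1$ and that $Q$ is Koszul. Then $\operatorname{Tor}^Q_i(R,k)$ lies in degrees at most $i+1$ for all $i$ if and only if $R$ is Koszul and $Q\to R$ is Golod.

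**Definition 2.1.2.** A graded ring has *property (BR)*, after Backelin and Roos, if it is the target of a graded Golod homomorphism from a complete intersection of codimension at most $2$.

### 2.2. Operations

**Lemma 2.2.1.** *Let $R$ be a graded ring, and let $\bar R$ be its quotient by a regular sequence $\mathbf y$ that is linearly independent in $\mathfrak m/\mathfrak m^2$. Then $R$ has (BR) in each of the following cases:*

1. *$\mathbf y$ is homogeneous and $\bar R$ has (BR);*
2. *$\bar R$ is Golod;*
3. *$\bar R$ is Artinian Gorenstein and $\bar R/\operatorname{soc}\bar R$ is Golod.*

*In each case, $\mathbf y$ lifts to a regular sequence on the complete intersection.*

*Proof.* Let $R=S/I$ be a minimal graded presentation. Lift $\mathbf y$ to $S$ and put $\bar S=S/(\mathbf y)$, so that $\bar S\to\bar R$ is a minimal presentation.

In each case there is a sequence $\mathbf f$ of at most two homogeneous elements of $I$ that is regular on $\bar S$ and for which $\bar S/(\mathbf f)\to\bar R$ is Golod. In case 1, lift the given equations. In case 2, take the empty sequence. In case 3, we may assume that the embedding dimension of $\bar R$ is at least $2$. Some homogeneous generator of $I$ is a minimal generator of $I\bar S$, and (H4) applies.

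Now $(\mathbf y,\mathbf f)$ is a regular sequence, hence so is $(\mathbf f,\mathbf y)$. We conclude by (H1). ∎

The next lemma appears in closely related forms in [CINR, §3] and [GS, §3].

**Lemma 2.2.2.** *If $Q_1\to A_1$ and $Q_2\to A_2$ are graded Golod maps, then so is $Q=Q_1\otimes_kQ_2\to A=A_1\times_kA_2$. In particular, taking the fiber product with a Golod ring preserves both (BR) and the Golod property.*

*Proof.* Put $p_i=P_{Q_i}$ and $a_i=P^{Q_i}_{A_i}$, and consider $0\to A\to A_1\oplus A_2\to k\to0$. By the Künneth formula, the middle term has series $a_1p_2+a_2p_1$ over $Q$. The image of its Tor in $\operatorname{Tor}^Q(k,k)$ contains $\operatorname{Tor}^{Q_1}(k,k)+\operatorname{Tor}^{Q_2}(k,k)$, which has series $p_1+p_2-1$. Therefore
$$P^Q_A\preccurlyeq F=1+(a_1-1)p_2+(a_2-1)p_1+(p_1-1)(p_2-1)/t .$$
Since $1-t(a_i-1)=p_i/P_{A_i}$, we obtain
$$1-t(F-1)=p_1p_2\,(1/P_{A_1}+1/P_{A_2}-1).$$
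Apply (H2) and (2.1.1). ∎

**Lemma 2.2.3.** *If $Q\to A$ is Golod and $A$ is as in (H3), then $Q\to A/\operatorname{soc}A$ is Golod.*

*Proof.* The series of $A/\operatorname{soc}A$ over $Q$ is bounded by $F=P^Q_A+tP_Q$. We have $1-t(F-1)=P_Q(1/P_A-t^2)$, so (H3) and (2.1.1) apply. ∎

### 2.3. The common denominator

We need Levin's theorem with arbitrary weights, so we include a proof.

**Proposition 2.3.1.** *If $R$ has (BR), then $\Phi_R$ is a polynomial, and $\Phi_RP^R_M\in\mathbb Z[t,z^{\pm1}]$ for every finitely generated graded module $M$.*

*Proof.* Let $Q\to R$ be Golod, where $Q$ is a complete intersection with equations of degrees $n_l$. Put $\chi=\prod_l(1-t^2z^{n_l})$ and $H=P^Q_R-1$. Tate's resolution gives $P_Q=\prod_j(1+tz^{d_j})/\chi$, so $\Phi_R=\chi\,(1-tH)$.

By Gulliksen [Gul], $\operatorname{Ext}_Q(M,k)$ is finitely generated over a polynomial subalgebra of $\operatorname{Ext}_Q(k,k)$ with generators in bidegrees $(2,n_l)$. So $\chi$ is a denominator for the series of $\operatorname{Ext}_Q(M,k)$ and of each of its graded submodules. Taking $M=R$ shows that $\Phi_R$ is a polynomial.

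Let $F=R\otimes^{\mathbf L}_Qk$ and $C=\tau_{\ge1}F$. The modules $H_i=H_i(F)$ are $k$-vector spaces. The triangles
$$C\to F\to k,\qquad \tau_{\ge i+1}F\to\tau_{\ge i}F\to H_i[i]\quad(i\ge1)$$
give $P_R\preccurlyeq P_Q+tP^R_C\preccurlyeq P_Q+tHP_R$. The Golod condition says that both inequalities are equalities.

The first equality implies that $\operatorname{Ext}_R(k,k)\to\operatorname{Ext}_Q(k,k)$ is surjective. The second implies that each map $\operatorname{Ext}_R(\tau_{\ge i}F,k)\to\operatorname{Ext}_R(\tau_{\ge i+1}F,k)$ with $i\geq 1$ is surjective. Thus each morphism $\tau_{\ge i}F\to H_i[i]$ extends to $C$, and so $C\simeq\bigoplus_{i\ge1}H_i[i]$.

Now tensor the first triangle with $M$. Let $J$ be the series of the image of $\operatorname{Ext}_R(M,k)\to\operatorname{Ext}_Q(M,k)$. The long exact sequence gives
$$(1-tH)P^R_M=(1+t)J-tP^Q_M .$$
By the first surjectivity, this image is a submodule over $\operatorname{Ext}_Q(k,k)$. Multiplying by $\chi$ finishes the proof. ∎

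## 3. Canonical rings of classical log curves

In this section, there are no stacky points. We write $K=K_X$ and $L=K+\Delta$, and we prove the following.

**Theorem 3.0.1.** *Suppose that $g\ge1$ and $\deg L>0$. Then $R_X$ has (BR), and so does $R_X/x$ for general $x\in H^0(X,L)$.*

When $L$ is basepoint free, we put $c=h^0(L)-2$. For sections $x_1,x_2$ without common zeros, we put $\Lambda=R_X/(x_1,x_2)$. If $\delta=0$, then $\Lambda$ is Gorenstein with Hilbert function $(1,c,c,1)$, where $c=g-2$. If $\delta\ge2$, then the basepoint-free pencil trick shows that $\Lambda$ has Hilbert function $(1,c,g)$, where $c=g+\delta-3$.

### 3.1. Exceptional cases

**Definition 3.1.1.** Let $g\ge2$ and $\delta\in\{0,2,3\}$. We call $(X,\Delta)$ *exceptional* if $X$ is hyperelliptic or if one of the following holds:

- $\delta=0$, and $X$ is trigonal or a plane quintic;
- $\delta=2$, and $\Delta$ is contained in a divisor of a $g^1_3$;
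- $\delta=2$, $g=5$, and $K-\Delta$ is twice a $g^1_3$;
- $\delta=3$, and $h^0(\Delta)\ge2$.

For $\delta>0$, this use of the word differs from that of [VZB].

**Lemma 3.1.2.** *If $(X,\Delta)$ is exceptional and $x_1,x_2$ are general, then $\Lambda/\Lambda_3$ is Golod.*

*Proof.* Suppose first that $X$ is hyperelliptic and that $\Delta$ is zero or belongs to the $g^1_2$. Then $L$ maps $X$ onto a rational normal curve, so $\Lambda_1^2=0$. The maximal ideal of $\Lambda/\Lambda_3$ therefore has square zero.

In all other cases $L$ is birational, and we claim that the image lies on a surface of minimal degree $c$ in $\mathbb P^{c+1}$. For $\delta=0$ this is classical. If $g=5$ and $K-\Delta=2N$ with $N$ a $g^1_3$, then $L=2(K-N)$. Since $K-N$ maps $X$ onto a plane quintic, the image under $L$ lies on the Veronese surface. In the remaining cases, let $N$ be the $g^1_2$, the $g^1_3$, or $\Delta$, respectively. Riemann–Roch gives $h^0(L-N)=c$, so the multiplication $H^0(N)\otimes H^0(L-N)\to H^0(L)$ defines a surface scroll containing the curve.

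The section $x_1=x_2=0$ of this surface consists of $c$ independent points. Hence $\Lambda_1$ has a basis $a_1,\dots,a_c$ with $a_ia_j=0$ for $i\ne j$.

On the other hand, the section $x_1=0$ of the curve consists of at least $2c+1$ points in linearly general position in $\mathbb P^c$. They impose at least $2c+1$ conditions on quadrics, so $\dim\Lambda_1^2\ge c$. Thus the $a_i^2$ are independent. It follows that $\Lambda/\Lambda_3$ is a fiber product of copies of $k[a]/(a^3)$ and $k\ltimes k$, and Lemma 2.2.2 applies. ∎

### 3.2. Decomposing the log canonical divisor

**Lemma 3.2.1.** *Let $g\ge2$ and $\delta\in\{0,2,3\}$. If $(X,\Delta)$ is not exceptional, then $c\ge3$, and $L\sim L_1+L_2$ with $L_1,L_2$ basepoint free and $h^0(L_1)=h^0(L_2)=2$.*

*Proof.* For $\delta=0$ we have $g\ge5$. The statement is the consequence of the Mumford–Martens theorem used by Green and Lazarsfeld in their proof of Petri's theorem [GL].

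Let $\delta=3$, so that $c=g\ge3$. Take a general effective divisor $E$ of degree $g-2$, and put $L_1=\Delta+E$ and $L_2=K-E$. By the general position theorem, $L_2$ is a basepoint-free pencil. We have $h^0(K-\Delta)=g-3$, and $h^0(K-\Delta+p)=g-2$ for $p\in\Delta$. So $L_1-p$ is nonspecial for every point $p$ of $\Delta+E$. Hence $L_1$ is also a basepoint-free pencil.

Let $\delta=2$. The series $|K-\Delta|$ has dimension $g-3$, and it has no basepoint because $\Delta$ lies in no $g^1_3$. Thus $g\ge4$. We claim that a general member can be written as $E+E'$, with $\deg E=\deg E'=g-2$, in such a way that

(∗) any $g-3$ points of $E$, or of $E'$, impose independent conditions on $|K-\Delta|$.

For $g=4$ this is automatic. For $g\ge5$, let $m$ be the degree of the map from $X$ onto its image in $\mathbb P^{g-3}$, so that $(2g-4)/m\ge g-3$. If $m=1$, any splitting works by the general position theorem. If $m=2$, put one point of each fiber into $E$ and the other into $E'$. If $m\ge3$, then $m=3$, $g=5$ and the image is a conic, which is an exceptional case. This proves the claim.

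By Martens' theorem [ACGH, IV.5.1], $\dim W^r_d\le d-2r-1$ for $r\ge1$ and $2r\le d\le g-1$. Fix $p\in\Delta$. Separating the cases where $p$ is or is not a basepoint, we see that the effective divisors $E$ of degree $g-2$ with $h^0(E+p)\ge2$ form a family of dimension at most $g-4$. By (∗), each of $E$ and $E'$ determines $E+E'$. So for a general member we have $h^0(E+p)=h^0(E'+p)=1$ for both points $p\in\Delta$. Together with (∗) and Riemann–Roch, this shows that $L_1=\Delta+E$ and $L_2=\Delta+E'$ are complete basepoint-free pencils. ∎

If $\delta\ge4$ and $g\ge1$, we take $L_1$ general of degree $g+1$ and put $L_2=L-L_1$. Both are nonspecial and basepoint free, and $h^0(L_1)+h^0(L_2)=\delta$.

In all of these cases, choose basepoint-free pencils $\langle\sigma_1,\sigma_2\rangle\subseteq H^0(L_1)$ and $\langle\tau_1,\tau_2\rangle\subseteq H^0(L_2)$, with $\sigma_1$ and $\tau_1$ general. Put
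$$x_1=\sigma_1\tau_1,\qquad x_2=\sigma_1\tau_2-\sigma_2\tau_1,\qquad a=\sigma_1\tau_2 .$$
Then $x_1$ has reduced divisor, and $x_1,x_2$ have no common zero.

**Lemma 3.2.2.** *In $\Lambda$ we have $a^2=0$ and $\dim a\Lambda_1=c+3-h^0(L_1)-h^0(L_2)$.*

*Proof.* The first claim follows from $a(a-x_2)=x_1\cdot\sigma_2\tau_2$. For the second, consider a relation
$$\sigma_1\tau_1u+\sigma_1\tau_2v+\sigma_2\tau_1w=0,\qquad u,v,w\in H^0(L).$$
Evaluating along the zeros of $\tau_1$ and of $\sigma_1$ gives $v=\tau_1\alpha$ and $w=\sigma_1\beta$, with $\alpha\in H^0(L_1)$ and $\beta\in H^0(L_2)$. Conversely, each pair $(\alpha,\beta)$ gives exactly one relation. So $(x_1,x_2,a)$ has dimension $3(c+2)-h^0(L_1)-h^0(L_2)$ in degree $2$, while $(x_1,x_2)$ has dimension $2(c+2)-1$. ∎

### 3.3. General log degree

**Proposition 3.3.1.** *If $g\ge1$ and $\delta\ge4$, then $\Lambda$ is Koszul and has (BR).*

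*Proof.* By Lemma 3.2.2, $\dim a\Lambda_1=g$, so $a\Lambda_1=\Lambda_2$. Put $Q=\operatorname{Sym}(\Lambda_1)/(a^2)$. Then $Q/a$ is a polynomial ring, resolved over $Q$ by the periodic complex with differential $a$. Consider the spectral sequence
$$\operatorname{Tor}^{Q/a}_p\bigl(\operatorname{Tor}^Q_q(\Lambda,Q/a),k\bigr)\Longrightarrow\operatorname{Tor}^Q_{p+q}(\Lambda,k).\tag{3.3.2}$$
For $q=0$, the inner module is the quotient of $Q/a$ by the square of its maximal ideal. For $q>0$, it is $(\operatorname{ann}(a)/a\Lambda)(-q)$, which is concentrated in degree $q+1$. So every term lies in degrees at most $p+q+1$, and (H5) applies. ∎

### 3.4. Log degrees 0, 2 and 3

**Proposition 3.4.1.** *Under the hypotheses of Lemma 3.2.1, $\Lambda$ has (BR). If $\delta=0$, then $\Lambda$ is also Koszul.*

*Proof.* We pass to a stable curve $X'$ whose dualizing sheaf pulls back to $L$. If $\delta=0$, let $X'=X$. If $\delta=2$, identify the two points of $\Delta$. If $\delta=3$, attach a smooth rational curve $\ell$ at the three points of $\Delta$.

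The canonical ring of $X'$ is Gorenstein of dimension $2$, by Serre duality. Its map to $R_X$ is bijective in degree $1$ by the residue theorem. It is injective in degree $2$, because a section of $\mathcal O_\ell(2)$ with three zeros vanishes.

The sections $x_1,x_2$ have no common zero on $X'$. This needs checking only on $\ell$. When $\delta=3$, choose $\sigma_2$ to have divisor $\Delta+E$. Then $\alpha x_1+\beta x_2$ agrees on $\Delta$ with $\sigma_1(\alpha\tau_1+\beta\tau_2)$. As $h^0(L_2-\Delta)=0$, the sections $x_1,x_2$ restrict to independent linear forms on $\ell$.

Let $A$ be the canonical ring of $X'$ modulo $(x_1,x_2)$. It is Gorenstein with Hilbert function $(1,c,c,1)$, and we have $A_1=\Lambda_1$ and $A_2\subseteq\Lambda_2$. Comparing dimensions gives
$$\Lambda=A\quad(\delta=0),\qquad \Lambda=(A/A_3)\times_k(k\ltimes k)\quad(\delta=2),\qquad \Lambda=A/A_3\quad(\delta=3).$$
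By Lemmas 2.2.2 and 2.2.3, it suffices to show that $A$ is Koszul and has (BR).

By Lemma 3.2.2, $a^2=0$ and $\dim aA_1=c-1$. So $A/\operatorname{ann}(a)\simeq aA(1)$ is Gorenstein with Hilbert function $(1,c-1,1)$. Its length is half that of $A$, which forces $\operatorname{ann}(a)=aA$. In particular, $A/a$ and $A$ are generated in degree $1$.

Since $c-1\ge2$, (H3) gives $1/P_{A/a}(t)=1-(c-1)t+t^2$, so $A/a$ is Koszul. Choose a nonzero quadratic relation of $A/a$, lift it to a quadratic relation $q$ of $A$, and put $Q=\operatorname{Sym}(A_1)/(a^2,q)$. This is a complete intersection of quadrics.

By (H4) and (H5), $\operatorname{Tor}^{Q/a}_i(A/a,k)$ lies in degrees at most $i+1$. We have $\operatorname{ann}(a)=(a)$ in both $Q$ and $A$, so the spectral sequence (3.3.2) for $A$ gives $\operatorname{Tor}^Q(A,k)=\operatorname{Tor}^{Q/a}(A/a,k)$. A second application of (H5) completes the proof. ∎

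### 3.5. Log degree 1 and summary

Let $g\ge2$. Let $x\in H^0(K)$ have reduced divisor $Z$, and let $x_2\in H^0(K)$ have no zero on $Z$. Write $k^Z$ for the space of sections of a line bundle over $Z$. Restriction to $Z$ defines a graded ring
$$C=k\oplus\bigl(H^0(K)/x\bigr)\oplus\bigoplus_{d\ge2}k^Z .\tag{3.5.1}$$
The ring $\bigl(\bigoplus_d H^0(dK)\bigr)/x$ is a subring of $C$. It has codimension one in degree $2$ and is equal to $C$ in all other degrees. Therefore, putting $A=\bigl(\bigoplus_dH^0(dK)\bigr)/(x,x_2)$, we have
$$C/x_2\simeq(A/A_3)\times_k(k\ltimes k).$$

*Proof of Theorem 3.0.1.* If $g=1$ and $\delta\le3$, then $R_X$ is a hypersurface ring [VZB, §4.3], hence Golod. If $\delta\ge4$, or if $g\ge2$ and $\delta\in\{0,2,3\}$, combine Lemma 2.2.1 with Lemma 3.1.2 and Propositions 3.3.1 and 3.4.1.

Let $g\ge2$ and $\delta=1$, so that $H^0(L)=H^0(K)$. Choose $x=x_1$ and $x_2$ as in section 3.1 or 3.2 for the pair $(X,0)$, with $Z$ disjoint from $\Delta$. Then $A/A_3$ has (BR), by Lemma 3.1.2 or by Proposition 3.4.1 and Lemma 2.2.3. So $C$ has (BR).

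As a section of $L$, the form $x$ has divisor $Z+\Delta$. All sections of $L$ vanish at $\Delta$, and $H^1(dL)=0$ for $d\ge1$. Hence $R_X/x\simeq C\times_kk[u^2,u^3]$, and Lemmas 2.2.2 and 2.2.1 apply.

In every case, some form of degree $1$ is regular on the complete intersection. So a general one is regular too, and (H1) gives the statement about $R_X/x$. ∎

## 4. Canonical rings of log stacky curves

In this section, we add the stacky points and prove the results of section 1.3. Put $s=\sum_i(e_i-1)$. The ring $R$ is a normal domain of dimension $2$, and it is Gorenstein when $\delta=0$ [Wa].

### 4.1. The contribution of a stacky point

For $e\ge2$, let
$$T_e=k\oplus u\cdot k[u,v]/(v^{e-1}),\qquad\deg u=e,\quad\deg v=-1.$$
The element $u$ is regular on $T_e$, and $T_e/u\simeq k\ltimes k^{e-2}$ has generators in degrees $2,\dots,e-1$. By (H1), $T_e$ is Golod and
$$\frac1{P_{T_e}}-1=-\frac{t(z^2+\dots+z^e)}{1+tz^e}.\tag{4.1.1}$$
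Let $T=T_{e_1}\times_k\dots\times_kT_{e_r}$. It is Golod by Lemma 2.2.2.

We state the next lemma for an arbitrary divisor $L$, since it will be used again in section 5.

**Lemma 4.1.2.** *Let $D=L+\sum_i(1-1/e_i)P_i$ and $R=\bigoplus_dH^0(\lfloor dD\rfloor)$. Suppose that $x\in H^0(L)$ has reduced divisor $Z$ disjoint from the $P_i$. Then $R/x$ is a graded subring of*
$$B=\Bigl(k\oplus\bigoplus_{d\ge1}k^Z\Bigr)\times_kT,$$
*and for $d\ge1$ the quotient $B_d/(R/x)_d$ is the kernel of $x\colon H^1(\lfloor(d-1)D\rfloor)\to H^1(\lfloor dD\rfloor)$.*

*Proof.* Let $\mathcal Q_d$ be the cokernel of $x\colon\mathcal O(\lfloor(d-1)D\rfloor)\to\mathcal O(\lfloor dD\rfloor)$. By the long exact sequence, it suffices to identify $k\oplus\bigoplus_{d\ge1}H^0(\mathcal Q_d)$ with $B$. The part supported on $Z$ is clear.

Let $w$ be a uniformizer at $P_i$, and write $d=me_i-j$ with $0\le j<e_i$. The coefficient of $P_i$ in $\lfloor dD\rfloor$ is $d-m$. So the stalk of $\mathcal Q_d$ is zero if $j=e_i-1$, and otherwise it has basis $w^{m-d}$. Sending this element to $u^mv^j$ respects products and identifies the part supported at $P_i$ with $T_{e_i}$. ∎

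### 4.2. Positive genus and positive log degree

Suppose that $g\ge1$ and $\delta\ge1$. A general $x\in H^0(K+\Delta)$ satisfies the hypothesis of Lemma 4.1.2, and $H^1(\lfloor dD\rfloor)=0$ for $d\ge1$. So $(R/x)_d=B_d$ for $d\ge2$. The same holds for $R_X$, and the two rings agree in degree $1$. Therefore
$$R/x\simeq(R_X/x)\times_kT .$$
By Theorem 3.0.1 and Lemmas 2.2.2 and 2.2.1, $R$ has (BR). The first formula of Theorem 1.3.2 follows from (H1), (H2) and (4.1.1).

### 4.3. Positive genus and log degree zero

Suppose that $g\ge1$ and $\delta=0$. We may assume that $r\ge1$. Take a general $x\in H^0(K)$ and put $R'=R/x$.

By Lemma 4.1.2, $R'_d=B_d$ for $d\ge3$, while $R'_2$ is the kernel of a nonzero functional $\rho=\rho_Z+\rho_T$ on $B_2=k^Z\oplus T_2^{\mathrm{deg}}$. Here $T_2^{\mathrm{deg}}$ denotes the degree $2$ part of $T$. Put
$$R^+=R'+B_2=C\times_kT,$$
with $C$ as in (3.5.1) if $g\ge2$, and $C=k$ if $g=1$. Then $R^+/R'\simeq k$, and the maximal ideal $\mathfrak m'$ of $R'$ is an ideal of $R^+$.

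Let $y\in\mathfrak m'$ be regular on $R^+$. Then $\bar R=R'/y$ is Artinian Gorenstein, and $yR^+/yR'$ is an ideal of length one. Hence
$$\bar R/\operatorname{soc}\bar R=R'/yR^+ .\tag{4.3.1}$$

**Genus one.** The signature $(1;2;0)$ gives a hypersurface ring [VZB, §5.7], so we exclude it. For each $i$, the coefficient of $u\in T_{e_i}$ is then a nonzero functional on $\mathfrak m'$. This is clear if $e_i\ge3$. If $e_i=2$, it holds because $r\ge2$ and $|P_1+\dots+P_r|$ is basepoint free.

Choose $y\in\mathfrak m'$ with all of these coefficients nonzero. After completion, $y$ is regular on $T$, it does not lie in $\mathfrak m_T^2$, and $y\mathfrak m_T=\mathfrak m_T^2$. By (4.3.1), the maximal ideal of $\bar R/\operatorname{soc}\bar R$ has square zero. So $R$ has (BR) by Lemma 2.2.1.

**Genus at least two.** The kernel of $\rho_Z$ is $(R_X/x)_2$, so there is $\eta\in k^Z$ with $\rho_Z(\eta)=1$. Take a general $x_2\in H^0(K)$ and put $A=R_X/(x,x_2)$. Let $u_i$ denote the element $u$ of $T_{e_i}$. Choose $\lambda\in k$ so that
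$$y=x_2+\lambda\eta+u_1+\dots+u_r$$
lies in $R'$.

**Lemma 4.3.2.** *The element $y$ is regular, it does not lie in $\mathfrak m'^2$, and*
$$\bar R/\operatorname{soc}\bar R\simeq(A/A_3)\times_k(k\ltimes k^s).$$

*Proof.* The element $y$ is regular on each factor of $B$. Let $\mathfrak m^+$ be the maximal ideal of $R^+$. Since $x_2$ has no zero on $Z$, after completion we have
$$y\mathfrak m^+=x_2C_1\oplus C_{\ge3}\oplus\mathfrak m_T^2 .$$
Choosing a complement to $x_2$ in $C_1$, we obtain
$$R^+/y\mathfrak m^+=(A/A_3)\oplus N,\qquad N=\langle x_2,\eta\rangle\oplus\mathfrak m_T/\mathfrak m_T^2 .$$
Here $A/A_3$ is a subalgebra, and $N$ has dimension $s+2$ and is killed by $\mathfrak m^+$.

The image of $R'$ has codimension one and contains $A/A_3$. So it equals $(A/A_3)\oplus N'$ for a hyperplane $N'\subset N$. The class of $y$ is a nonzero element of $N'$, which shows that $y\notin\mathfrak m'^2$. Dividing by this class and applying (4.3.1) gives the result. ∎

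If $g\le3$, then $(X,0)$ is exceptional. So $\bar R/\operatorname{soc}\bar R$ is Golod by Lemmas 3.1.2 and 2.2.2, and $R$ has (BR) by Lemma 2.2.1. The remaining case is the following.

**Proposition 4.3.3.** *Let $g\ge4$, and put $R'_0=(R_X/x)\times_kT$. Then $P_{R'}(t,z)=P_{R'_0}(t,z)$, and $R'$ has (BR).*

*Proof.* Both $A$ and $\bar R$ have embedding dimension at least $2$. Applying (H3) to each of them, and using (H2) and Lemma 4.3.2, gives
$$\frac1{P_{\bar R}(t)}=\frac1{P_{A/A_3}(t)}-st+t^2=\frac1{P_A(t)}-st .$$
By (H1), (H2) and (4.1.1), it follows that $P_{R'}(t)=P_{R'_0}(t)$.

For $\epsilon\in k$, let $R'_\epsilon\subset B$ be obtained from $R'$ by replacing its degree $2$ part with $\ker(\rho_Z+\epsilon\rho_T)$. This is a flat family of graded algebras over $R_X/x$, and its fiber at $\epsilon=0$ is the ring $R'_0$ above.

By Theorem 3.0.1, there is a Golod map $Q_0\to R_X/x$ as in Definition 2.1.2. Let $S_T\to T$ be a minimal presentation, and put $Q=Q_0\otimes S_T$. Define $Q\to R'_\epsilon$ by sending each generator $w$ of $T$ of degree $2$ to $w-\epsilon\rho_T(w)\eta$, and every other generator of $T$ to itself. For $\epsilon=0$, this map is Golod by Lemma 2.2.2.

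Rescaling $T$ and $S_T$ by means of their gradings identifies the maps $Q\to R'_\epsilon$ for all $\epsilon\ne0$. So semicontinuity in each bidegree gives
$$P_{R'}(t,z)\preccurlyeq P_{R'_0}(t,z),\qquad P^Q_{R'}(t,z)\preccurlyeq P^Q_{R'_0}(t,z).$$
The first inequality is an equality at $z=1$, hence an equality. The second shows that $Q\to R'$ is surjective. Its kernel lies in $\mathfrak m_Q^2$, since $R'$ and $R'_0$ have the same embedding dimension. Finally, (2.1.1) with $F=P^Q_{R'_0}$ shows that $Q\to R'$ is Golod. ∎

As in section 4.2, we conclude that $R$ has (BR) and satisfies the first formula of Theorem 1.3.2.

### 4.4. Genus zero

Let $g=0$. From $\lceil d/e_i\rceil\le(d+e_i-1)/e_i$, we get
$$\deg\lfloor dD\rfloor\ge(d-1)\deg D+\delta-2\qquad(d\ge1).$$
By Pinkham [Pi], the singularity of $\operatorname{Spec}R$ has geometric genus $\sum_{d\ge0}h^1(\lfloor dD\rfloor)$. This sum is $0$ if $\delta\ge1$ and is $1$ if $\delta=0$. Let $n$ be the embedding dimension of $R$, and let $\bar R$ be the quotient by a minimal reduction of $\mathfrak m$. Then $\bar R$ has embedding dimension $n-2$, and its length is the multiplicity of $R$.

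If $\delta\ge1$, the singularity is rational, so its multiplicity is $n-1$ by Artin [Ar]. Hence $\bar R\simeq k\ltimes k^{n-2}$.

If $\delta=0$, the singularity is Gorenstein of geometric genus one. By Laufer [La, Theorems 3.10 and 3.13], either $R$ is a hypersurface ring or its multiplicity is $n$. In the latter case, $\bar R/\operatorname{soc}\bar R\simeq k\ltimes k^{n-2}$.

In every case, $R$ has (BR) by Lemma 2.2.1.

### 4.5. Main theorem

*Proof of Main Theorem 1.3.1 and Theorem 1.3.2.* Sections 4.2–4.4 show that $R$ has (BR) for every hyperbolic signature, so Proposition 2.3.1 gives the Main Theorem. The first formula of Theorem 1.3.2 was proved in sections 4.2 and 4.3. In the two displayed cases, $\Lambda$ is Koszul by Propositions 3.3.1 and 3.4.1. So $(1+tz)^2/P_{R_X}=1/P_\Lambda$ is the Hilbert series of $\Lambda$ evaluated at $-tz$. ∎

**Example 4.5.1.** The group $\Gamma_0(65)$ has signature $(5;2,2,2,2;4)$. Its ring of modular forms satisfies
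$$\frac1{P_R(t,z)}=\frac{1-6tz+5t^2z^2}{(1+tz)^2}-\frac{4tz^2}{(1+tz)(1+tz^2)} .$$
In particular, $P_R(t)=(1+t)^2/(1-10t+5t^2)=1+12t+116t^2+1100t^3+\cdots$.

## 5. Spin canonical rings

In this section, we work over $\mathbb C$ and prove Theorem 1.4.1.

For a ring $G$ generated in degree $1$, put $h_G(t)=\sum_i\dim\operatorname{Tor}^G_i(k,k)_i\,t^i$. We use two results of Löfwall [Lö]. First, $h_G$ is the Hilbert series of the quadratic dual of $G$, so it depends only on the quadratic relations of $G$. Second, if $G_3=0$ and $H_G$ is the Hilbert series of $G$, then
$$\frac1{P_G(t)}=\frac{1+t}{t\,h_G(t)}-\frac{H_G(-t)}{t}.\tag{5.0.1}$$

### 5.1. Prescribing the forms of weight one

**Theorem 5.1.1.** *Let $G$ be the homogeneous coordinate ring of a smooth projectively normal curve defined over $\overline{\mathbb Q}$. Then there is a subgroup $\Gamma\le\mathrm{SL}_2(\mathbb Z)$ of finite index such that the subring of $M(\Gamma)$ generated by $M_1(\Gamma)$ is isomorphic to $G$, and*
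$$\frac{(1+t)^2}{P_{M(\Gamma)}(t)}-\frac{(1+t)^3}{t\,h_G(t)}\in\mathbb Z[t,t^{-1}].$$

*Proof.* Let $X$ be the curve and $L$ its hyperplane class, and put $V=H^0(X,L)$. All choices in Steps 1 and 2 are made over $\overline{\mathbb Q}$.

*Step 1: a log spin curve.* Let $F$ be a general effective divisor of degree $h^1(L)$. Then $N_1=L+F$ has $H^0(N_1)=V$ and $H^1(N_1)=0$. Let $\Delta_0$ be a general effective divisor of degree $\dim V$. Then $N_1-\Delta_0$ has no cohomology, and by duality neither does $N_2=K_X+\Delta_0-N_1$.

Take $N$ sufficiently ample, and take general divisors $C_1\in|N+N_2-N_1|$ and $C_2\in|N+N_1-N_2|$. Let $\pi\colon Y\to X$ be the double cover branched along $C_1+C_2$ with $\pi_*\mathcal O_Y=\mathcal O\oplus\mathcal O(-N)$. Write $\pi^*C_1=2E$, and put
$$\theta=\pi^*N_1+E,\qquad\Delta=\pi^*\Delta_0 .$$
We have $K_Y\sim\pi^*(K_X+N)$ and $\pi_*\mathcal O(E)=\mathcal O\oplus\mathcal O(C_1-N)$. Therefore
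$$2\theta\sim K_Y+\Delta,\qquad\pi_*\mathcal O(\theta)\simeq\mathcal O(N_1)\oplus\mathcal O(N_2).$$
So $H^0(\theta)=V$ and $H^1(\theta)=0$. The base divisor of $|\theta|$ is $W=\pi^*F+E$, which is reduced and disjoint from $\Delta$.

*Step 2: the group.* By Mochizuki's refinement of Belyi's theorem [Mo, Theorem 2.5], there is a map $Y\to\mathbb P^1$, unramified outside $\{0,1,\infty\}$, such that the reduced preimage $\Delta'$ of these three points contains $\Delta$ and is disjoint from $W$. Thus $Y\smallsetminus\Delta'=\bar\Gamma\backslash\mathcal H$ for a subgroup $\bar\Gamma$ of finite index in $\Gamma(2)/\{\pm1\}$.

Put $D=\theta+\frac12(\Delta'-\Delta)$, and choose a rational differential $\omega$ with $\operatorname{div}\omega+\Delta'=2D$. Its pullback to $\mathcal H$ has even divisor. So the corresponding meromorphic form of weight $2$ is a square $f^2$.

The preimage of $\bar\Gamma$ in $\mathrm{SL}_2(\mathbb Z)$ acts on $f$ in weight $1$ through a character with values $\pm1$, and this character is nontrivial on $-1$. Let $\Gamma$ be its kernel, which maps isomorphically onto $\bar\Gamma$.

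Every form of weight $d$ on $\Gamma$ is $\varphi f^d$ for some $\varphi\in\mathbb C(Y)$. Such a product is holomorphic on $\mathcal H$ and at the cusps exactly when its square is, that is, when $\operatorname{div}\varphi+dD\ge0$. Hence
$$M(\Gamma)=\bigoplus_{d\ge0}H^0(Y,\lfloor dD\rfloor).$$
In particular, $M_1(\Gamma)=V$, and these forms generate a copy of $G$.

*Step 3: the series.* Let $x,x_2\in V$ be general, and let $Z_0$ be the divisor of $x$ on $X$. As a section of $\theta$, the form $x$ has the reduced divisor $\pi^*Z_0+W$, which is disjoint from $\Delta'$. We have $H^1(\lfloor dD\rfloor)=0$ for $d\ge1$, and all forms of weight one vanish on $W$.

Apply Lemma 4.1.2 with every $e_i=2$. It shows that $M(\Gamma)/x$ is the fiber product of the following rings:

- the ring $C'=k\oplus(V/x)\oplus\bigoplus_{d\ge2}k^{\pi^*Z_0}$;
- a copy of $k[u^2,u^3]$ for each point of $W$;
- a polynomial ring in one variable for each point of $\Delta'-\Delta$.

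Put $\Lambda=G/\bigl((x,x_2)+G_{\ge3}\bigr)$. Since $(G/x)_2$ injects into $k^{Z_0}\subset k^{\pi^*Z_0}$, we have $C'/x_2\simeq\Lambda\times_k(k\ltimes k^m)$ for some $m$. The other two kinds of factors have Poincaré series $(1+t)/(1-t)$ and $1+t$. So (H1) and (H2) give
$$\frac{(1+t)^2}{P_{M(\Gamma)}(t)}=\frac1{P_\Lambda(t)}-\nu t$$
for some integer $\nu$. Finally, $x,x_2$ is a regular sequence on $G$, so $h_\Lambda=h_G/(1+t)^2$ by (H1). The theorem now follows from (5.0.1). ∎

### 5.2. Matrices of square zero

It remains to find a curve for which $h_G$ is transcendental. Let $\mathcal N\subset\mathfrak{sl}_6$ be the cone of matrices $A$ with $A^2=0$. It is the closure of a conjugacy class, so it is normal and Cohen–Macaulay by Kraft–Procesi [KP].

The space of quadrics on $\mathfrak{sl}_6$ is a sum of four distinct irreducible representations, of dimensions $405$, $189$, $35$ and $1$. The first two are generated by the square of a corner entry and by a $2\times2$ corner minor, and these do not vanish on $\mathcal N$. The last two are spanned by the entries of $A^2$. So the entries of $A^2$ span all quadrics vanishing on $\mathcal N$.

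Cut $\mathbb P(\mathcal N)$ down to a curve by general cubics with rational coefficients. This curve is smooth and projectively normal, and it lies on the same quadrics. Let $G$ be its coordinate ring.

The quadratic dual of $G$ is the enveloping algebra of a graded Lie superalgebra $\mathfrak L$. This superalgebra is generated by the odd space $\mathfrak L_1=\mathfrak{sl}_6$. Its relations are the kernel of the surjection
$$\operatorname{Sym}^2\mathfrak{sl}_6\to\mathfrak{gl}_6,\qquad A\cdot B\mapsto AB+BA,$$
so that $\mathfrak L_2=\mathfrak{gl}_6$. We bound its growth by an argument modeled on the Steinberg presentation (compare Kassel–Loday [KL]).

**Lemma 5.2.1.** *For all $d\ge1$, we have $1\le\dim\mathfrak L_d\le36d$.*

*Proof.* There is a homomorphism from $\mathfrak L$ to $\mathfrak{gl}_6[\xi]$, with $\xi$ odd and bracket the supercommutator, given by $A\mapsto A\xi$. Its image contains $E_{ij}\xi^d$ for all $i\ne j$ and $d\ge1$. This gives the lower bound.

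The diagonal torus acts on $\mathfrak L$. Write $\mathfrak L_d^{ij}$ for the space of weight $\varepsilon_i-\varepsilon_j$, where $i\neq j$, and $\mathfrak L_d^0$ for the space of weight zero. We prove the following statements for $d\ge2$ by induction.

(a) Every nonzero weight of $\mathfrak L_d$ is a root.

(b) $\mathfrak L_d^{ij}=[\mathfrak L_a^{im},\mathfrak L_b^{mj}]$ whenever $m\notin\{i,j\}$ and $a+b=d$ with $a,b\ge1$.

(c) For each pair $\{i,j\}$, the space $\mathfrak L_d^0$ is spanned by the spaces $[\mathfrak L_a^{pq},\mathfrak L_b^{qp}]$ with $a+b=d$ and $\{p,q\}\ne\{i,j\}$.

For $d=2$, these are immediate in $\mathfrak{gl}_6$. Let $d\ge3$, so that $\mathfrak L_d=[\mathfrak L_1,\mathfrak L_{d-1}]$.

For (a), we must show that $[\mathfrak L_1^{ij},\mathfrak L_{d-1}^{pq}]=0$ when $j\ne p$ and $i\ne q$. Choose $m\notin\{i,j,p,q\}$ and write $\mathfrak L_{d-1}^{pq}=[\mathfrak L_1^{pm},\mathfrak L_{d-2}^{mq}]$. By (a) in lower degrees, $\mathfrak L_1^{ij}$ commutes with both factors.

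For (b), put $U_m^{a,b}=[\mathfrak L_a^{im},\mathfrak L_b^{mj}]$. If $b\ge2$ and $p\notin\{i,j,m\}$, then $\mathfrak L_a^{im}$ commutes with $\mathfrak L_{b-1}^{pj}$. Hence
$$U_m^{a,b}=\bigl[\mathfrak L_a^{im},[\mathfrak L_1^{mp},\mathfrak L_{b-1}^{pj}]\bigr]=\bigl[[\mathfrak L_a^{im},\mathfrak L_1^{mp}],\mathfrak L_{b-1}^{pj}\bigr]=U_p^{a+1,b-1}.$$
There are four indices outside $\{i,j\}$, so all of these spaces coincide; call the common space $U$. The space $\mathfrak L_d^{ij}$ is spanned by $U$ together with $[\mathfrak L_1^0,\mathfrak L_{d-1}^{ij}]$ and $[\mathfrak L_1^{ij},\mathfrak L_{d-1}^0]$. Expand these two spaces by (b) and (c) in degree $d-1$, and apply the Jacobi identity. Every resulting nonzero term is a bracket of two root vectors, and so it lies in $U$.

For (c), the space $\mathfrak L_d^0$ is spanned by $[\mathfrak L_1^0,\mathfrak L_{d-1}^0]$ and the spaces $[\mathfrak L_1^{pq},\mathfrak L_{d-1}^{qp}]$. The first has the required form by induction and the Jacobi identity. For the others, only $\{p,q\}=\{i,j\}$ needs attention. In that case write $\mathfrak L_{d-1}^{qp}=[\mathfrak L_1^{qm},\mathfrak L_{d-2}^{mp}]$. The Jacobi identity then gives terms belonging to the pairs $\{p,m\}$ and $\{q,m\}$.

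By (b), each root space has dimension at most one. By (c), it follows that $\dim\mathfrak L_d^0\le30(d-1)$ for $d\ge2$. This gives the upper bound. ∎

### 5.3. Conclusion

*Proof of Theorem 1.4.1.* Put $l_d=\dim\mathfrak L_d$. By the Poincaré–Birkhoff–Witt theorem,
$$h_G(t)=\prod_{d\text{ odd}}(1+t^d)^{l_d}\prod_{d\text{ even}}(1-t^d)^{-l_d}.$$
Since $l_d\le36d$, the product converges in the unit disc. Since $l_d\ge1$ for all $d$, it grows faster than every power of $(1-t)^{-1}$ as $t\to1^-$. No algebraic function has this property, so $h_G$ is transcendental. By Theorem 5.1.1, so is $P_{M(\Gamma)}(t)$. ∎

## Appendix: Table of Poincaré series

The table records $(1+t)^2/P_R(t)$, as computed from sections 3 and 4 by (H1)–(H3). Here $s=\sum_i(e_i-1)$, and $n$ is the number of minimal generators of $R$. Multiplying an entry by $(1+t)^{n-2}$ gives the common denominator $\Phi_R(t,1)$.

| $g$ | $\delta$ | Conditions | $(1+t)^2/P_R(t)$ |
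|---|---|---|---|
| $0$ | $\ge1$ | none | $1-(n-2)t$ |
| $0,1$ | $0$ | $n\ge4$ | $1-(n-2)t+t^2$ |
| $\ge5$ | $0$ | nonexceptional | $1-(g-2+s)t+(g-2)t^2-t^3$ |
| $\ge5$ | $1$ | $(X,0)$ nonexceptional | $1-(g+1+s)t+(g-3)t^2-t^3$ |
| $\ge4$ | $2$ | nonexceptional | $1-(g+s)t+(g-2)t^2-t^3$ |
| $\ge3$ | $3$ | nonexceptional | $1-(g+s)t+(g-1)t^2-t^3$ |
| $\ge1$ | $\ge4$ | none | $1-(g+\delta-3+s)t+gt^2$ |

For a nonexceptional log curve with $\delta=3$, Proposition 3.4.1 shows that $R_X$ has exactly one minimal cubic relation. The count of $g$ cubics in [VZB, §4.8] is the one for curves lying on a scroll.
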